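# Entropic curvature not comparable to any tractable curvature – unless P = NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the entropic curvature of a finite reversible Markov chain is NP-hard to approximate, even very crudely. For all fixed $\eta>0$ and $k\ge1$, it is NP-hard to distinguish chains on a set $X$ with curvature at least $\frac12-\eta$ from chains with curvature at most $-|X|^k$. This holds within a class of chains with positive Bakry-Émery and Ollivier Ricci curvature and non-negative sectional curvature. It answers a question of Kamtue, Liu, Münch and Peyerimhoff, and implies that no efficiently computable curvature is comparable to entropic curvature unless P = NP. We also prove that the smallest entropic curvature of a chain whose positive transition probabilities are at least $p$ is $-(\frac12+o(1))\log(1/p)/\log\log(1/p)$.

## 1 Introduction

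The entropic curvature $K_{ent}$ of a finite Markov chain $(X,Q,\pi)$, due to Erbar, Maas and Mielke [9, 13, 14], measures the convexity of the entropy along discrete optimal transport. A positive lower bound implies modified logarithmic Sobolev and transport inequalities. Such bounds are difficult to obtain, since they involve a non-linear optimization over all densities on $X$. In contrast, the Bakry-Émery curvature $K_{BE}$ is given by an eigenvalue problem [6], and the Ollivier Ricci and sectional curvatures $K_{ORC}$ and $K_{SEC}$ are given by finite transport problems [17].

It is therefore natural to look for a tractable curvature which is comparable to $K_{ent}$. This question gives the title to the paper [1] of Kamtue, Liu, Münch and Peyerimhoff, who show by examples that the signs of the known curvatures can differ from that of $K_{ent}$. They also ask whether it is NP-hard to decide if $K_{ent}$ lies in a given small interval. We answer both questions, the first one for all efficiently computable curvatures at once.

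### 1.1 Our results

For $\eta\in(0,1)$, let $\mathcal M_\eta$ be the class of finite reversible Markov chains with rational transition probabilities, written in binary, such that
$$Q(x,y)\ge(1-\eta)\pi(y)\qquad\text{for all }x,y\in X.$$
These chains are within total variation distance $\eta$ of equilibrium after one step.

**Theorem 1.1.** *Fix $\eta\in(0,\frac14]$ and $k\ge1$. For chains in $\mathcal M_\eta$, it is NP-hard to distinguish between*
$$K_{ent}\ge\tfrac12-\eta\qquad\text{and}\qquad K_{ent}\le-|X|^k.$$
*On the other hand, every chain in $\mathcal M_\eta$ satisfies $K_{BE}\ge\frac12-\frac32\eta$, $K_{ORC}\ge1-\eta$ and $K_{SEC}\ge0$.*

The proof turns a Boolean formula into a Markov chain with the curvatures in Table 1.

| | ENT | BE | ORC | SEC |
|---|---|---|---|---|
| unsatisfiable formula | $\ge\frac12-\eta$ | $+$ | $+$ | $\ge0$ |
| satisfiable formula | $\le-\lvert X\rvert^k$ | $+$ | $+$ | $\ge0$ |

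*Table 1: Curvatures of the chains constructed in Section 5.*

The second row needs no complexity assumption. It shows that the other three curvatures together give no lower bound on $K_{ent}$. None of the examples in [1] has this sign pattern.

**Corollary 1.2.** *Let $k\ge1$ and let $\mathcal P$ be any property of finite Markov chains such that*
$$K_{ent}\ge\tfrac14\quad\Longrightarrow\quad\mathcal P\quad\Longrightarrow\quad K_{ent}\ge-|X|^k.$$
*Then deciding $\mathcal P$ is coNP-hard. Moreover, for each fixed rational $\epsilon>0$, deciding whether $K_{ent}$ lies in a given interval of length $\epsilon$ is NP-hard under Turing reductions.*

In particular, unless NP = coNP, no criterion with polynomial-size, efficiently checkable certificates can establish positive entropic curvature for all chains with $K_{ent}\ge\frac14$.

Next we determine how far $K_{ent}$ can be from the other curvatures. Let $Q_{\min}=\min_{x\sim y}Q(x,y)$. The universal bound in [1] is $K_{ent}\ge-\frac12-2/Q_{\min}$. The true dependence is exponentially smaller.

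**Theorem 1.3.** *Every finite Markov chain satisfies $K_{ent}\ge-3-2\log(1/Q_{\min})$. Moreover, as $p\to0$,*
$$\inf\{K_{ent}:Q_{\min}\ge p\}=-\Big(\frac12+o(1)\Big)\frac{\log(1/p)}{\log\log(1/p)}.$$

Since $K_{ent}\le2$, the constant $0$ approximates $K_{ent}$ with additive error $O(\log(e/Q_{\min}))$. The last theorem says that efficient algorithms can at best improve the power of the logarithm. It also shows that the hardness does not come from the binary encoding of very small numbers.

**Theorem 1.4.**

*(a) There is a universal $c>0$ such that approximating $K_{ent}$ with additive error $(\log(e/Q_{\min}))^c$ is NP-hard.*

*(b) Fix $\eta\in(0,\frac14]$. Unless every problem in NP can be solved in quasi-polynomial time, no polynomial-time algorithm distinguishes $K_{ent}\ge\frac12-\eta$ from $K_{ent}\le-\log|X|$ for simple random walks on multigraphs with loops, given as lists of edges.*

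Theorem 1.3 is proved in Section 3. Section 4 shows how to turn a negative lower curvature bound into a positive one. The reduction is in Section 5, and Section 6 lists some questions which remain open.

### 1.2 Previous work on discrete curvature

Sufficient conditions for lower bounds on $K_{ent}$ come from Bochner-type identities and perturbation [8, 9, 10], from contractive couplings [18], and from intertwining [16]. The difficulty of computing $K_{ent}$ is pointed out in [5, 16], without a hardness result. Positive Ollivier curvature together with non-negative sectional curvature implies entropy decay [5, 15]. By Theorem 1.1, these assumptions do not imply geodesic convexity of the entropy.

Mielke [14] proved that $K_{ent}>-\infty$. That $K_{ent}$ is not bounded below uniformly was shown in [1], using a three-point chain from [15]. The mechanism of that example is the source of negative curvature throughout this paper. For the role of $\log(1/Q_{\min})$ in discrete logarithmic Sobolev inequalities, see [19].

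NP-hardness is known for edge modification problems for Ollivier curvature [7], and for other entropic optimization problems such as the information bottleneck [4]. We do not use these results. Our only input from complexity theory is Feige's version [11] of the PCP theorem.

## 2 Setup and Notation

### 2.1 Markov chains and curvatures

All chains $(X,Q,\pi)$ are finite and reversible, with $\pi>0$. They are irreducible, except for auxiliary chains in Sections 4 and 5. We write $Qf(x)=\sum_yQ(x,y)f(y)$ and $\Delta=Q-\mathrm{Id}$.

An *edge* is a pair $e=xy$ of distinct points with $Q(x,y)>0$, and we then write $x\sim y$. Its *conductance* is $w_e=\pi(x)Q(x,y)$. We fix an orientation of each edge and put $\nabla_ef=f(y)-f(x)$.

The Ollivier curvatures are
$$K_{ORC}=1-\max_{x\sim y}W_1(Q(x,\cdot),Q(y,\cdot)),\qquad K_{SEC}=1-\max_{x\sim y}W_\infty(Q(x,\cdot),Q(y,\cdot)),$$
where the Wasserstein distances refer to the combinatorial metric.

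### 2.2 Relevant properties of the logarithmic mean

Let $\theta(a,b)=\int_0^1a^{1-p}b^p\,dp$. This function is symmetric, increasing, concave and homogeneous of degree one, and $\sqrt{ab}\le\theta(a,b)\le\max(a,b)$. Concavity and homogeneity give (see [9, Lemma 2.2])
$$\partial_1\theta(a,b)\,a'+\partial_2\theta(a,b)\,b'\ge\theta(a',b'),\tag{2.1}$$
with equality if $(a',b')=(a,b)$.

**Lemma 2.1.** *Let $a,b>0$ and $h=\log(a/b)$.*

*(a) If $a\ge b$ and $t\in(0,1]$, then $\displaystyle\theta(a,b)\le\Big(1+\frac{\log(1/t)}{\max(1,h)}\Big)\theta(a,tb)$.*

*(b) We have $\frac12(a/b)^{1/3}\le\partial_2\theta(a,b)\le\max(1,a/b)$.*

*(c) If $a>b$, then $\theta(a,b)\le a/h$, $\partial_1\theta(a,b)\le1/h$ and $\partial_2\theta(a,b)\le a/(bh^2)$.*

*Proof.* We have $\theta(a,b)=a/\psi(h)$ with $\psi(h)=h/(1-e^{-h})$. For $h\ge0$, we have $\psi(h)\ge\max(1,h)$, and $\psi(h)-h=h/(e^h-1)$ is decreasing. Hence $\psi(h+u)\le\psi(h)+u$ for $u\ge0$, which gives (a).

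Part (b) follows from $\partial_2\theta(a,b)=\int_0^1p\,(a/b)^{1-p}dp$, using Jensen's inequality with the density $2p$ for the lower bound. Part (c) follows from $\partial_1\theta(a,b)=(h-1+e^{-h})/h^2$ and $\partial_2\theta(a,b)=(e^h-1-h)/h^2$. ∎

### 2.3 Entropic curvature

For $\rho:X\to(0,\infty)$ and real functions $f,g,\sigma$ on $X$, put $\theta_{xy}=\theta(\rho_x,\rho_y)$ and
$$\mathcal A_\rho(f,g)=\sum_{e=xy}w_e\,\theta_{xy}\,\nabla_ef\,\nabla_eg,\qquad\mathcal A_\rho(f)=\mathcal A_\rho(f,f),$$
$$\mathcal D_\rho(\sigma,f)=\sum_{e=xy}w_e\big(\partial_1\theta(\rho_x,\rho_y)\sigma_x+\partial_2\theta(\rho_x,\rho_y)\sigma_y\big)(\nabla_ef)^2.$$
The form $\mathcal D_\rho$ is linear and increasing in $\sigma$. By (2.1), $\mathcal D_\rho(\rho,f)=\mathcal A_\rho(f)$, and $\mathcal D_\rho(\sigma,f)\ge\mathcal A_\sigma(f)$ for $\sigma>0$.

By [9, Theorem 4.5], $K_{ent}$ is the largest $K$ such that $\mathcal B_\rho(f)\ge K\mathcal A_\rho(f)$ for all $\rho$ and $f$, where
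$$\mathcal B_\rho(f)=\tfrac12\mathcal D_\rho(\Delta\rho,f)-\mathcal A_\rho(f,\Delta f).$$
By homogeneity, neither $\rho$ nor $\pi$ needs to be normalized. For the arithmetic mean in place of $\theta$, the same definition gives $K_{BE}$; see [1, Section 2.4]. Taking $\rho$ constant and $f$ an eigenfunction shows that $K_{ent}\le2$.

We introduce the *energy*
$$\mathcal E_\rho(f)=\mathcal D_\rho(\rho+Q\rho,f)\ge\mathcal A_\rho(f).$$
Dropping $\rho$ and $f$ from the notation where no confusion can arise, we have
$$2\mathcal B=\mathcal E-2\mathcal A(f,Qf)=\mathcal E-2\mathcal A-2\mathcal A(f,\Delta f).\tag{2.2}$$

## 3 Universal lower curvature bounds

In view of (2.2), we have to control $\mathcal A(f,\Delta f)$ by the energy.

### 3.1 A logarithmic bound

**Lemma 3.1.** *Let $\kappa\ge1$, $\sigma=\kappa\rho+Q\rho$ and $\omega_x=\theta(\sigma_x,\rho_x)$. Then*
$$\omega_x\ge\sum_yQ(x,y)\theta_{xy},\qquad\omega_x\ge\sqrt\kappa\,\rho_x,\tag{3.1}$$
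*and for $y\sim x$,*
$$\omega_x\le\Big(1+\frac{\log(1/Q(y,x))}{\max(1,\log\kappa)}\Big)\theta(\sigma_x,\sigma_y).\tag{3.2}$$

*Proof.* By concavity, the sum in (3.1) is at most $\theta(\rho_x,Q\rho(x))\le\omega_x$. Also $\omega_x\ge\theta(\kappa\rho_x,\rho_x)\ge\sqrt\kappa\rho_x$. For (3.2), use $\sigma_y\ge Q(y,x)\rho_x$ and Lemma 2.1(a) with $a=\sigma_x$, $b=\rho_x$ and $t=Q(y,x)$. ∎

**Lemma 3.2.** *Let $0\le q(x,y)\le Q(x,y)$ for $x\ne y$, and put $\Delta_qf(x)=\sum_{y\sim x}q(x,y)(f(y)-f(x))$. If*
$$\sum_{y\sim x}q(x,y)\log\frac e{Q(y,x)}\le\Lambda\qquad\text{for all }x,$$
*then $\mathcal A_\rho(\Delta_qf)\le4\Lambda\,\mathcal E_\rho(f)$.*

*Proof.* We use Lemma 3.1 with $\kappa=1$. By (3.1), every function $g$ satisfies $\mathcal A_\rho(g)\le2\sum_x\pi(x)\omega_xg(x)^2$. By Cauchy-Schwarz and (3.2),
$$\omega_x(\Delta_qf(x))^2\le\Lambda\sum_{y\sim x}\frac{Q(x,y)\,\omega_x}{\log(e/Q(y,x))}(f(y)-f(x))^2\le\Lambda\sum_{y\sim x}Q(x,y)\theta(\sigma_x,\sigma_y)(f(y)-f(x))^2.$$
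Summing gives $\mathcal A_\rho(\Delta_qf)\le4\Lambda\mathcal A_\sigma(f)\le4\Lambda\mathcal E_\rho(f)$. ∎

Take $q=Q$ and $\Lambda=1+\log(1/Q_{\min})$. Then $2\mathcal A(f,\Delta f)\le4\sqrt{\Lambda\mathcal A\mathcal E}\le\mathcal E+4\Lambda\mathcal A$, so (2.2) gives $K_{ent}\ge-1-2\Lambda$. This is the first assertion of Theorem 1.3.

### 3.2 The asymptotically sharp bound

*Proof of the second assertion of Theorem 1.3.*

**Lower bound.** Let $L=\log(1/p)$ be large and use Lemma 3.1 with $\kappa=L/\log^2L$. Orient every edge $xy$ so that $\rho_x\le\rho_y$, and hence $\theta_{xy}\le\rho_y$. With $\epsilon=\kappa^{-1/4}$ we have
$$(g(y)-g(x))^2\le(1+\epsilon)g(x)^2+(1+1/\epsilon)g(y)^2.$$
Therefore (3.1) gives
$$\mathcal A_\rho(g)\le\Big(1+\epsilon+\frac{1+1/\epsilon}{\sqrt\kappa}\Big)\sum_x\pi(x)\omega_xg(x)^2.$$
For $g=\Delta f$, Jensen's inequality bounds the last sum by $\sum_{e=xy}w_e(\omega_x+\omega_y)(\nabla_ef)^2$. Here $\omega_x\le\theta(\sigma_x,\sigma_y)$ because $\rho_x\le\sigma_y$, and $\omega_y\le(1+L/\log\kappa)\theta(\sigma_x,\sigma_y)$ by (3.2). Thus
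$$\mathcal A_\rho(\Delta f)\le\Lambda\,\mathcal D_\rho(\sigma,f)=\Lambda\big(\mathcal E+(\kappa-1)\mathcal A\big),\qquad\Lambda=(1+o(1))\frac L{\log L}.$$
Since $2\mathcal A(f,\Delta f)\le\Lambda\mathcal A+\mathcal A_\rho(\Delta f)/\Lambda$, formula (2.2) gives $2\mathcal B\ge-(1+\kappa+\Lambda)\mathcal A$. This is the claimed bound.

**Upper bound.** For large $L$, put $h=\log L$, $a=h^{-1/2}$, $b=1-a$ and $M=e^L$. Consider the path $y\sim x\sim z$ with $\pi=(1,1,M)$ and conductances $w_{yx}=a$ and $w_{xz}=b$. Then $Q_{\min}=b/M$, so $\log(1/Q_{\min})=L+o(1)$. Choose
$$\rho=\Big(1,\frac1L,\frac1{LM}\Big),\qquad f=(0,1,1+V),\qquad V=\frac Lh.$$
Then $\mathcal A=(1+o(1))a/h$. We have $Q\rho(y)\le1$, $Q\rho(x)=(1+o(1))a$ and $Q\rho(z)\le2/(LM)$. So Lemma 2.1(c) yields
$$\mathcal D_\rho(Q\rho,f)\le(1+o(1))\Big[a\Big(\frac1h+\frac{aL}{h^2}\Big)+\Big(\frac aL+\frac2{L^3}\Big)V^2\Big]=(1+o(1))\frac{aL}{h^2}.$$
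Moreover, $Qf(x)-Qf(y)\ge bV$ and $Qf(z)\ge Qf(x)$. Hence $\mathcal A(f,Qf)\ge(1-o(1))aL/h^2$, and (2.2) gives $\mathcal B/\mathcal A\le-(\frac12-o(1))L/\log L$. ∎

## 4 Perturbations of the complete graph

In this section $\pi$ is a probability measure. Let $\Pi(x,y)=\pi(y)$ and, for $\tau\in(0,1)$,
$$Q_\tau=\tau Q+(1-\tau)\Pi.$$
The chain $Q$ need not be irreducible. We mark the forms of $\Pi$ by a superscript and those of $Q_\tau$ by a hat. Thus
$$\widehat{\mathcal A}=\tau\mathcal A+(1-\tau)\mathcal A^\Pi,\qquad\widehat{\mathcal D}=\tau\mathcal D+(1-\tau)\mathcal D^\Pi,\qquad\nabla Q_\tau f=\tau\nabla Qf.\tag{4.1}$$
The next proof uses the independent coupling in the manner of the intertwining method of [16].

**Lemma 4.1.** *Let $\theta$ be the logarithmic or the arithmetic mean. Then*
$$2\mathcal A^\Pi_\rho(f,Qf)\le\mathcal D^\Pi_\rho(Q\rho,f)+\mathcal A^\Pi_\rho(f).\tag{4.2}$$
*If $\kappa\ge\frac12$ and $\mathcal B\ge(\frac12-\kappa)\mathcal A$ for all $\rho,f$, then $\widehat{\mathcal B}\ge(\frac12-\tau\kappa)\widehat{\mathcal A}$ for all $\rho,f$.*

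*Proof.* Jensen's inequality, reversibility and concavity of $\theta$ give
$$\begin{aligned}\mathcal A^\Pi_\rho(Qf)&\le\frac12\sum_{x',y'}\pi(x')\pi(y')(f(x')-f(y'))^2\sum_{x,y}Q(x',x)Q(y',y)\theta_{xy}\\&\le\mathcal A^\Pi_{Q\rho}(f)\le\mathcal D^\Pi_\rho(Q\rho,f).\end{aligned}$$
This implies (4.2). By (2.2), the hypothesis on $Q$ says that
$$2\mathcal A(f,Qf)\le\mathcal D_\rho(Q\rho,f)+2\kappa\mathcal A(f).$$
By (4.2), the same inequality holds for the forms of $\Pi$, and hence for the forms with a hat. Multiplying by $\tau$ and using $\tau Q\rho\le Q_\tau\rho$, we get
$$2\widehat{\mathcal A}(f,Q_\tau f)\le\widehat{\mathcal D}_\rho(Q_\tau\rho,f)+2\tau\kappa\widehat{\mathcal A}(f),$$
which is the assertion. ∎

**Proposition 4.2.** *Every chain in $\mathcal M_\eta$ satisfies $K_{BE}\ge\frac12-\frac32\eta$, $K_{ORC}\ge1-\eta$ and $K_{SEC}\ge0$.*

*Proof.* Such a chain equals $Q_\eta$ for some reversible $Q$. Its graph is complete, so $W_\infty\le1$. Likewise $W_1$ is the total variation distance, which is at most $\eta$ for any two rows.

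For the Bakry-Émery curvature, let $\Gamma$ be the usual carré du champ of $Q$ (see [2]). Since $(\Delta f)^2\le2\Gamma f$,
$$2\Gamma(f,Qf)(x)=2\Gamma f(x)-(\Delta f(x))^2+\sum_yQ(x,y)(f(y)-f(x))\Delta f(y)\le3\Gamma f(x)+Q\Gamma f(x).$$
This is the known bound $K_{BE}\ge-1$ for $Q$ (compare [12]). Now apply Lemma 4.1 with the arithmetic mean and $\kappa=\frac32$. ∎

## 5 Markov chains associated to Boolean formulas

A *3CNF-5 formula* has $n$ variables and $5n/3$ clauses. Each clause consists of three literals on distinct variables, and each variable occurs in exactly five clauses. We use the following consequence of the PCP theorem [3].

**Theorem 5.1** (Feige [11, Section 2.1]). *There is $\delta>0$ such that it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment violates at least a fraction $\delta$ of the clauses.*

We fix this $\delta$ and call formulas of the second kind *far from satisfiable*. From now on, $C$ and the constants in $O(\cdot)$ are universal, and $C$ may change from line to line. The remaining results of the introduction follow from the next theorem.

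**Theorem 5.2.** *There are universal constants $r_0$ and $C$ with the following property. Given a 3CNF-5 formula with $n$ variables and an integer $r\ge r_0+\log n$, one can compute in time polynomial in $n$ and $r$ a chain in $\mathcal M_{1/r^2}$ with $13n+5$ states and $\log(e/Q_{\min})\le r^C$, such that:*

*(a) if the formula is far from satisfiable, then $K_{ent}\ge\frac12-C/r$;*

*(b) if the formula is satisfiable, then $K_{ent}\le-r$.*

### 5.1 The construction

We take $r_0$ large enough for all estimates below, and put
$$\tau=r^{-2},\qquad R=r^{12},\qquad\varepsilon=R^{-2},\qquad\ell=R^{210},\qquad M=2^\ell.$$
The exponents are not optimized. The set $X$ and its vertex measure $m$ consist of:

- the *lower* vertices: $s$ and $t$ of measure $1$, and the *small* vertices of measure $1/n$, namely one vertex $u_i$ for each variable $i$ and one vertex $d_\lambda$ for each of the $2n$ literals $\lambda$;
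- the *upper* vertices: $s'$ and $t'$ of measure $M$, and vertices $z_{c,1},\dots,z_{c,6}$ of measure $M/n$ for each clause $c$;
- an isolated vertex $*$ of measure $M^4$.

For a literal $\lambda$ on the variable $i$, put $u(\lambda)=u_i$. Put $o(\lambda)=s$ if $\lambda$ is positive, and $o(\lambda)=t$ if it is negative. There are five types of edges.

| Type | Edges | Conductance |
|---|---|---|
| 1 | $st$ | $1/4$ |
| 2 | $su_i$, $tu_i$, $d_\lambda u(\lambda)$, $d_\lambda o(\lambda)$ | $\varepsilon/n$ |
| 3 | the seven edges of each path $s',z_{c,1},\dots,z_{c,6},t'$ | $M/(4n)$ |
| 4 | $ss'$, $tt'$ | $R/\ell$ |
| 5 | $xs'$, $xt'$ for all small $x$; and $d_\lambda z_{c,2j-1}$, $d_\lambda z_{c,2j}$ if $\lambda$ is the $j$-th literal of $c$ | $1/(\ell n)$ |

Let $Q(x,y)=w_{xy}/m(x)$ for $x\ne y$. These numbers sum to less than $1$ in each row, and the remainder is placed on the diagonal. The chain in Theorem 5.2 is $Q_\tau$, formed with $\pi=m/m(X)$.

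Since $M^4\le m(X)\le2M^4$, all entries of $Q_\tau$ are at least $1/(4nM^4)$. They are rational with $O(\ell)$ bits. It remains to prove (a) and (b). We compute all forms with $m$ in place of $\pi$, which multiplies them by the same constant.

The idea is as follows. Very negative curvature will require $f$ to jump between $s$ and $t$, and to have a much larger jump between $s'$ and $t'$. The first jump selects a truth value at each $u_i$. For a false literal $\lambda$, the function $f$ is then not constant around $d_\lambda$, which forces $\rho(d_\lambda)$ to be large. This in turn makes it expensive for $f$ to jump at the upper neighbours of $d_\lambda$. So the second jump is affordable only if the clause paths pass through true literals.

### 5.2 Isolating one term

In this and the next subsection, all forms belong to $Q$, and $\sigma=\rho+Q\rho$ and $\omega$ are as in Lemma 3.1 with $\kappa=1$. Put
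$$v=f(t)-f(s),\qquad V=f(t')-f(s').$$
For a lower vertex $x$ and an upper neighbour $y$, we have $Q(y,x)\ge1/(\ell nM)$. So (3.2) gives $\omega_x\le C\ell\,\theta(\sigma_x,\sigma_y)$. Since $\mathcal A_\sigma(f)\le\mathcal E$ and $\omega_x\ge\rho_x$, the edges of types 4 and 5 yield
$$\omega_s\,(f(s')-f(s))^2\le\frac{C\ell^2}R\mathcal E,\qquad\frac1n\sum_{x\text{ small}}\rho_x(f(s')-f(x))^2\le C\ell^2\mathcal E,\tag{5.1}$$
and the same estimates with $t,t'$ in place of $s,s'$.

**Lemma 5.3.** *For all $\rho$ and $f$,*
$$\Big|\mathcal A(f,\Delta f)-\frac R{4\ell}\,\theta_{st}\,vV\Big|\le C\sqrt{r\,\mathcal A\,\mathcal E}.$$

*Proof.* Let $q$ agree with $Q$, except that $q(s,s')=q(t,t')=0$. Consider a pair $x\sim y$ with $q(x,y)>0$.

- If $x$ is small and $y$ is upper, then $\log(e/Q(y,x))=O(\ell)$. For fixed $x$, these pairs have total rate at most $12/\ell$.
- In all other cases $Q(y,x)\ge1/(\ell n)$, so $\log(e/Q(y,x))=O(r)$.

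Hence Lemma 3.2 applies with $\Lambda=O(r)$, and $|\mathcal A(f,\Delta_qf)|\le C\sqrt{r\mathcal A\mathcal E}$.

The remainder $g=\Delta f-\Delta_qf$ is supported on $\{s,t\}$, with
$$g(s)=\frac R\ell(f(s')-f(s)),\qquad g(t)=\frac R\ell(f(t')-f(t)).$$
The edge $st$ contributes $\frac R{4\ell}\theta_{st}v(V-v)$ to $\mathcal A(f,g)$. This is the main term, up to an error of at most $(R/\ell)\mathcal A$. The two edges of type 4 also contribute at most $(R/\ell)\mathcal A$ in absolute value.

It remains to treat the edges of type 2 at $s$; those at $t$ are handled in the same way. Put $G=f(s')-f(s)$, and let $x$ range over the $2n$ small neighbours of $s$. Distinguishing the cases $\rho_x\le\rho_s$ and $\rho_x>\rho_s$, we have
$$\theta_{sx}G^2\le\rho_sG^2+2\rho_x(f(s')-f(x))^2+2\theta_{sx}(f(x)-f(s))^2.$$
By (5.1), it follows that $\frac1n\sum_x\theta_{sx}G^2\le C\ell^2\mathcal E+2\mathcal A/\varepsilon\le C\ell^2\mathcal E$. By Cauchy-Schwarz, these edges contribute in absolute value at most
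$$\sqrt{\mathcal A}\cdot\frac R\ell\Big(\frac\varepsilon n\sum_x\theta_{sx}G^2\Big)^{1/2}\le CR\sqrt\varepsilon\,\sqrt{\mathcal A\mathcal E}=C\sqrt{\mathcal A\mathcal E}.\qquad∎$$

### 5.3 Lower curvature bound for unsatisfiable formulas

**Proposition 5.4.** *If the formula is far from satisfiable, then $\frac R\ell\,\theta_{st}|vV|\le\mathcal E$ for all $\rho$ and $f$.*

*Proof.* We may assume $v\ne0$. Rescaling $\rho$ and then $f$, we arrange that $\theta_{st}=1$ and $\mathcal E=1$. Then $|v|\le2$, since $v^2/4\le\mathcal A\le1$.

**Step 1: small values of $v$.** Since $\sigma_s\ge\rho_t/4$, we have $\omega_s\ge\theta_{st}/4=1/4$, and likewise $\omega_t\ge1/4$. So (5.1) gives $|V|\le C\ell/\sqrt R$. This proves the proposition if $|v|\le1/R$. Assume from now on that $|v|>1/R$.

**Step 2: gradients force mass.** Let $\mathcal E_e\ge0$ be the contribution of the edge $e=xy$ to $\mathcal E$. By Lemma 2.1(b) and $\sigma_y\ge Q(y,x)\rho_x$,
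$$\mathcal E_e\ge\tfrac12\,w_e\,Q(y,x)\,\rho_x^{4/3}\rho_y^{-1/3}(\nabla_ef)^2.$$
Hence, whenever $\nabla_ef\ne0$,
$$\rho_y\ge\rho_x^4\Big(\frac{w_e\,Q(y,x)\,(\nabla_ef)^2}{2\mathcal E_e}\Big)^3.\tag{5.2}$$
Since $\max(\rho_s,\rho_t)\ge1$, applying this to the edge $st$ gives
$$\min(\rho_s,\rho_t)\ge(32R^2)^{-3}\ge R^{-7}.$$

**Step 3: a violated clause of small energy.** Declare the variable $i$ false if $|f(u_i)-f(s)|\ge|v|/2$, and true otherwise. Then every false literal $\lambda$ satisfies
$$|f(u(\lambda))-f(o(\lambda))|\ge\frac{|v|}2\ge\frac1{2R}.\tag{5.3}$$
For a clause $c$, let $E_c$ consist of the seven edges of its path and the eighteen edges of type 2 which belong to its variables. Every edge lies in at most five of the sets $E_c$, and at least $5\delta n/3$ clauses are violated. So we can fix a violated clause $c$ with
$$\mathcal E_e\le\frac3{\delta n}\qquad\text{for all }e\in E_c.\tag{5.4}$$

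**Step 4: the literals of this clause carry mass.** Let $e=xy\in E_c$ be of type 2, with $y$ small and $|\nabla_ef|\ge1/(4R)$. Then $w_e=\varepsilon/n$ and $Q(y,x)=\varepsilon$. So (5.2) and (5.4) give
$$\rho_y\ge\rho_x^4\Big(\frac{\delta}{96R^6}\Big)^3\ge R^{-19}\rho_x^4.$$
Let $\lambda$ be a literal of $c$. It is false, so by (5.3) this estimate applies to the edge from $o(\lambda)$ to $u(\lambda)$. It gives $\rho(u(\lambda))\ge R^{-47}$. Again by (5.3), it applies to at least one of the two edges of type 2 leading to $d_\lambda$. Therefore $\rho(d_\lambda)\ge R^{-207}$.

**Step 5: the path of this clause cannot be cut.** Each vertex $z_{c,j}$ jumps with probability $1/(\ell M)$ to $d_\lambda$ for one of the literals $\lambda$ of $c$. Also $Q(s',s)=Q(t',t)=R/(\ell M)$. Thus $\sigma\ge R^{-207}/(\ell M)$ at all eight vertices of the path of $c$. By (2.1), every edge $e$ of this path satisfies
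$$\mathcal E_e\ge\frac M{4n}\cdot\frac{R^{-207}}{\ell M}\,(\nabla_ef)^2.$$
With (5.4), this gives $(\nabla_ef)^2\le C\ell R^{207}$. Summing along the path, we get $V^2\le C\ell R^{207}$, and hence
$$\frac R\ell|vV|\le C\Big(\frac{R^{209}}\ell\Big)^{1/2}=\frac C{\sqrt R}\le1.\qquad∎$$

*Proof of Theorem 5.2(a).* By Lemma 5.3 and Proposition 5.4,
$$2\mathcal A(f,\Delta f)\le\tfrac12\mathcal E+C\sqrt{r\mathcal A\mathcal E}\le\mathcal E+Cr\mathcal A.$$
By (2.2), $Q$ satisfies the hypothesis of Lemma 4.1 with $\kappa=Cr$. Since $\tau=r^{-2}$, the chain $Q_\tau$ has $K_{ent}\ge\frac12-C/r$. ∎

### 5.4 Upper curvature bound for satisfiable formulas

*Proof of Theorem 5.2(b).* Fix a satisfying assignment. In each clause $c$, choose the position $j(c)\in\{1,2,3\}$ of a true literal. Put $V=\ell/\sqrt R$ and $\beta=V^{-2}=R/\ell^2$. Define $f$ by:

- $f(s)=f(s')=f(*)=0$, $f(t)=1$ and $f(t')=V$;
- $f(u_i)=0$ if the variable $i$ is true, and $f(u_i)=1$ otherwise;
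- $f(d_\lambda)=f(o(\lambda))$;
- $f(z_{c,j})=0$ for $j<2j(c)$, and $f(z_{c,j})=V$ for $j\ge2j(c)$.

If $\lambda$ is true, then $f$ takes the same value at $d_\lambda$, $u(\lambda)$ and $o(\lambda)$. Define
$$\rho(x)=\begin{cases}\beta&\text{if }x=d_\lambda\text{ with }\lambda\text{ true},\\1&\text{at all other lower vertices},\\\beta/M&\text{at upper vertices},\\M^{-4}&\text{at }*.\end{cases}$$
Let $\xi=\rho+Q\rho+\Pi\rho$. Since $\sum_xm(x)\rho_x=O(1)$, we have $\Pi\rho=O(M^{-4})$. Hence $\xi=O(1)$ at lower vertices, $\xi=O(R/(\ell M))$ at upper vertices, and $\xi(*)=O(M^{-4})$.

At $z_{c,2j(c)-1}$ and $z_{c,2j(c)}$ we have the better bound $\xi=O(\beta/M)$, because the only lower neighbour of these vertices has density $\beta$.

We claim that
$$\mathcal D_\rho(\xi,f)+\mathcal D^\Pi_\rho(\xi,f)=O(1).\tag{5.5}$$
Call $\partial_1\theta(\rho_x,\rho_y)\xi_x+\partial_2\theta(\rho_x,\rho_y)\xi_y$ the *weight* of $xy$. All gradients of $f$ are at most $V$ in absolute value. We consider the edges in five groups.

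*Types 1 and 2.* The total conductance is $O(1)$ and the gradients are at most $1$. An edge with non-zero gradient has $\rho=1$ at both ends, so its weight is $O(1)$.

*Type 3.* In each path, only the edge $z_{c,2j(c)-1}z_{c,2j(c)}$ has non-zero gradient, and its weight is $O(\beta/M)$. The total conductance is $O(M)$, so the contribution is $O(\beta V^2)=O(1)$.

*Types 4 and 5.* For $x$ lower and $y$ upper, $M\le\rho_x/\rho_y\le M/\beta$. By Lemma 2.1(c), the weight is at most
$$\frac C\ell+\frac{CM}{\beta\ell^2}\cdot\frac R{\ell M}=O(1/\ell).$$
The total conductance is $O(R/\ell)$, so the contribution is $O(RV^2/\ell^2)=O(1)$.

*Edges $x*$ of $\Pi$.* The conductance is at most $m(x)$, and $\rho_x/\rho(*)\ge M$. By Lemma 2.1(c), the weight is $O(\xi_x/\ell+\rho_x)$. For lower $x$ this is $O(1)$, and the gradient is at most $1$. For upper $x$ it is $O(\beta/M)$. The contribution is $O(1+\beta V^2)=O(1)$.

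*Other edges of $\Pi$.* Their total conductance is $O(M^{-2})$. By Lemma 2.1(b), their weights are $O(M/\beta)$. They contribute $O(V^4/M)=O(1)$.

This proves (5.5). It follows that $\mathcal A$, $\mathcal E$, $\widehat{\mathcal A}$ and $\widehat{\mathcal E}$ are all $O(1)$. Since $\theta_{st}=v=1$, Lemma 5.3 gives
$$\mathcal A(f,Qf)\ge\frac{RV}{4\ell}-C\sqrt r=\frac{r^6}4-C\sqrt r.$$
The proof of Lemma 4.1 shows that $\mathcal A^\Pi_\rho(Qf)\le\mathcal D^\Pi_\rho(Q\rho,f)$. Hence $|\mathcal A^\Pi(f,Qf)|=O(1)$, by Cauchy-Schwarz and (5.5). Now (2.2) and (4.1) yield
$$2\widehat{\mathcal B}=\widehat{\mathcal E}-2\tau^2\mathcal A(f,Qf)-2\tau(1-\tau)\mathcal A^\Pi(f,Qf)\le C-\frac{r^2}2.$$
As $0<\widehat{\mathcal A}\le C$, we conclude that $K_{ent}\le\widehat{\mathcal B}/\widehat{\mathcal A}\le-r$ if $r_0$ is large enough. ∎

### 5.5 Proofs of the hardness results

*Proof of Theorem 1.1.* Apply Theorem 5.2 with $r=r_1+(13n+5)^{\lceil k\rceil}$, where the integer $r_1\ge r_0$ depends on $\eta$ and is so large that $C/r\le\eta$ and $r^{-2}\le\eta$. This is a polynomial-time reduction from the problem in Theorem 5.1. The remaining assertions are Proposition 4.2. ∎

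*Proof of Corollary 1.2.* Use the reduction of Theorem 1.1 with $\eta=\frac14$ and with $k+1$ in place of $k$. Then $\mathcal P$ holds for formulas which are far from satisfiable, and fails for satisfiable ones. For the second assertion, cover $[\frac14,2]$ by finitely many intervals of length $\epsilon$ contained in $[\frac14,\infty)$, and test each of them. ∎

*Proof of Theorem 1.4.* Take $r=r_1+\lceil\log n\rceil$, with $r_1$ a sufficiently large integer as above.

For (a), choose $c=1/(2C)$ with $C$ from Theorem 5.2. The permitted error is then at most $\sqrt r$, which suffices to separate the two cases.

For (b), note that $r\ge\log|X|$. The numbers $m(x)Q_\tau(x,y)$ are symmetric, are at most $M^4$, and have a common denominator of size $2^{O(\ell)}$. Clearing denominators represents $Q_\tau$ as the simple random walk on a multigraph with $2^{O(\ell)}=\exp((\log n)^{O(1)})$ edges. A polynomial-time algorithm for such multigraphs would therefore solve the problem in Theorem 5.1 in quasi-polynomial time. ∎

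## 6 Some open questions

- Our construction uses weights, or equivalently multiple edges. Is the sign of $K_{ent}$ also hard to decide for simple random walks on simple graphs?
- Can Theorem 1.4(b) be proved assuming only P ≠ NP? By Theorem 1.3, negative curvature is then at most of order $\log N/\log\log N$ in absolute value, where $N$ is the number of edges.
- Does Theorem 1.4(a) hold for every $c<1$? Theorem 1.3 shows that it cannot hold with $c=1$ and an arbitrary constant factor in the error.
- Corollary 1.2 does not exclude sufficient conditions which apply to special classes of chains. In particular, it leaves open the question in [1] whether Ricci flat graphs have non-negative entropic curvature.
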